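\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ker}{\mathrm{Ker}\,}
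\newcommand{\St}{\mathrm{St}}
\newcommand{\hAut}{\mathbf{Aut}^h}
\newcommand{\MHD}{\mathbf{MHD}}
\newcommand{\MHA}{\mathbf{MH}\mathsf{DGA}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\DGA}{\mathsf{DGA}}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eqv}{\stackrel{\sim}{\longrightarrow}}

\title[Strict models of mixed Hodge diagrams]{Strict models of mixed Hodge diagrams:\\ Hodge structures up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the homotopy category of mixed Hodge diagrams of differential graded algebras by means of strict morphisms, and classify its objects and morphisms. Every connected diagram has a strict minimal model, unique up to isomorphism, and morphisms in the homotopy category are ordinary homotopy classes between these models. With no connectivity or finiteness hypothesis, we show that mixed Hodge diagrams are classified by actions up to homotopy of the Tannakian group of mixed Hodge structures. Every equivariant homotopy class comes from a morphism of diagrams, and its preimages form a non-abelian $H^1$.
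\end{abstract}

\maketitle

\section{Introduction}

The rational homotopy type of a complex algebraic variety carries a mixed Hodge structure, by work of Morgan \cite{Mo}, Hain \cite{Ha} and Navarro Aznar \cite{Na}. What geometry provides is a \textit{mixed Hodge diagram}: a filtered algebra over $\QQ$ and a bifiltered algebra over $\CC$, joined by filtered quasi-isomorphisms. If products are forgotten, such diagrams are well understood. Beilinson \cite{Be} identified their homotopy category with the derived category of mixed Hodge structures. Since $\Ext^2$ vanishes, a mixed Hodge complex is then determined by its cohomology, and morphisms are given by an exact sequence
\begin{equation}\label{beil}
0\lra \prod_n\Ext^1(H^nK,H^{n-1}L)\lra \Hom(K,L)\lra \prod_n\Hom(H^nK,H^nL)\lra 0.
\end{equation}

For diagrams of algebras with connected cohomology of finite type, Cirici proved an equivalence
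$$\pi^h\MHA_{min}\eqv\Ho(\MHD)$$
(Theorem 5.6 of \cite{Ci}). The objects on the left are Sullivan minimal algebras with a mixed Hodge structure. The morphisms are classes of \textit{ho-morphisms}, that is, of maps of diagrams commuting up to given homotopies. Thus the morphisms are not morphisms of mixed Hodge structures, and the models are unique only in a weak sense. Neither defect can be removed within Sullivan minimal algebras (see Examples \ref{exmor} and \ref{exobj}). In this paper we remove both, using a different notion of minimal model. We also prove the multiplicative form of the classification of complexes and of the sequence (\ref{beil}), for arbitrary diagrams.

The closest results known to us are the following. Drew \cite{Dr} and Cirici--Horel \cite{CH} lifted Beilinson's equivalence to symmetric monoidal $\infty$-categories, and Drew deduced a functorial strict model for varieties. Magalh\~aes described $\Ho(\MHD)$ in terms of diagrams of $C_\infty$-algebras and constructed successive obstructions to formality \cite{Ma1}. He also showed that every diagram with cohomology of finite type is quasi-isomorphic to an algebra in mixed Hodge structures \cite{Ma2}, as was known in the connected case \cite{CG1}. Over the real numbers and under a condition on the weights, Pridham \cite{Pr1} strictified mixed Hodge structures on homotopy types and described them through splittings. Our rectification theorem is an explicit form, for strictly commutative diagrams, of what \cite{Dr} and \cite{CH} lead one to expect. The main new results are Theorems \ref{minimal} and \ref{main}.
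\\

The paper is organized as follows. In Section 2 we show that ho-morphisms into a diagram $A$ are represented by an algebra $\St(A)$ in ind-mixed Hodge structures. Denoting the category of such algebras by $\MHA$, we deduce an equivalence $\Ho(\MHA)\eqv\Ho(\MHD)$, which holds also for the simplicial localizations (see Theorem \ref{rect}).

Section 3 deals with minimal models. Let $G$ be the Tannakian group of rational mixed Hodge structures and $\Omega$ the algebraic de Rham algebra of its pro-unipotent radical. Let $\Min\subset\MHA$ be the full subcategory of algebras $\Omega\otimes M$, with $M$ Sullivan minimal. In Theorem \ref{minimal} we prove that every quasi-isomorphism of $\Min$ is an isomorphism, and that ordinary homotopy classes give an equivalence
$$\pi\Min\eqv\Ho(\MHD^0)$$
with the homotopy category of all $0$-connected diagrams.

In Section 4 we consider the category $\Ho(\DGA)^G$ of rational algebras on which $G$ acts in the homotopy category, with no higher coherences. In Theorem \ref{main} we prove that the natural functor
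$$\Ho(\MHD)\lra\Ho(\DGA)^G$$
is essentially surjective, full and conservative, and that its fibre through a morphism $f:A\to B$ is
$$H^1\big(G,\pi_1(\Map(A_\QQ,B_\QQ),f)\big).$$
In particular, the mixed Hodge diagrams with a given rational homotopy type correspond to the conjugacy classes of homomorphisms from $G$ to its group of homotopy self-equivalences.

Section 5 contains the applications to varieties, and examines the use of infinite dimensional structures. For simply connected diagrams of finite type, algebras in finite dimensional mixed Hodge structures compute the pointed homotopy category, but not the unpointed one (see Theorem \ref{finite}).

Several ideas are borrowed. The complex defining $\St$ is a Thom--Whitney form \cite{Na} of Beilinson's absolute Hodge complex, which is also used in \cite{Ma2}. Minimal models built from injective objects appear in equivariant rational homotopy theory \cite{Tr}, \cite{Sc}, and a polynomial de Rham complex plays a role similar to that of $\Omega$ in \cite{Pr1}. The realization problem for homotopy actions goes back to Cooke \cite{Co}, and algebraic homotopy actions are used in \cite{Pr2}. Section 4 relies on the filtered models of Halperin--Stasheff \cite{HS} and on Sullivan's cylinder \cite{Su}.

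\section{Rectification of Mixed Hodge Diagrams}

In this section we fix our conventions and construct a functor which replaces a mixed Hodge diagram by an algebra in ind-mixed Hodge structures.

\subsection{Diagrams and algebras}

A \textit{dga} is a unital commutative differential $\ZZ$-graded algebra, over $\QQ$ unless otherwise stated. It is \textit{$0$-connected} if $H^{<0}=0$ and $H^0=\QQ$. A \textit{ring} is a commutative $\QQ$-algebra in degree $0$. We write $A[t,dt]=A\otimes\Lambda(t,dt)$, and a \textit{homotopy} is a morphism with target $A[t,dt]$. Let $\Lambda_\circ\subset\Lambda(t,dt)$ be the ideal of forms vanishing at $0$ and $1$. Its cohomology is $\QQ$, in degree $1$. The symbol $\Ho$ denotes localization with respect to quasi-isomorphisms.

\begin{nada}\label{facts}
Rational mixed Hodge structures are the finite dimensional representations of an affine group scheme $G$ over $\QQ$. Arbitrary representations of $G$ are the \textit{ind-mixed Hodge structures}, and we call their morphisms \textit{equivariant}. The representation $\Oo(G)$ is injective. Injective representations are stable under direct sums and under tensor product with any representation, and $J$ is injective as soon as $\Hom(-,J)$ is exact on finite dimensional representations (see \cite{Ja}, I.3).

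Morphisms of mixed Hodge structures are strict, and preserve Deligne's bigrading, which splits $W$ and $F$ \cite{De}. Hence a short exact sequence splits over $\QQ$ compatibly with $W$, and over $\CC$ compatibly with $W$ and $F$.
\end{nada}

Fix a zig-zag $I=\{0\to1\leftarrow2\to\cdots\leftarrow\ell\}$, with $\ell\geq2$.

\begin{defi}
A \textit{mixed Hodge diagram} $A$ consists of a filtered dga $(A_0,W)=(A_\QQ,W)$ over $\QQ$, filtered dga's $(A_i,W)$ over $\CC$ for $0<i<\ell$, a bifiltered dga $(A_\ell,W,F)$ over $\CC$, and $W$-filtered morphisms $\varphi_u:A_i\to A_j$ for $u:i\to j$, with scalars extended to $\CC$ when $i=0$. We require that:
\begin{enumerate}
\item[(MH$_0$)] The filtrations are exhaustive, and $\varphi_u$ is a quasi-isomorphism on each $W_p$.
\item[(MH$_1$)] The maps $H(W_pA_0)\to H(A_0)$ and $H(W_pA_\ell\cap F^qA_\ell)\to H(A_\ell)$ are injective, and the image of the second is $W_pH(A_\ell)\cap F^qH(A_\ell)$.
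\item[(MH$_2$)] The induced filtrations make each $H^n(A):=H^n(A_0)$ an ind-mixed Hodge structure.
\end{enumerate}
Level-wise filtered morphisms commuting with the $\varphi_u$ define the category $\MHD$.
\end{defi}

A \textit{mixed Hodge dga} is a dga in ind-mixed Hodge structures, that is, a dga with an action of $G$. These form a category $\MHA$. Taking the $\varphi_u$ to be identities gives an inclusion $\MHA\subset\MHD$.

\begin{rmk}
We index $W$ as in \cite{Be}. The diagrams of \cite{Ci} follow Deligne's convention, and become diagrams in our sense by d\'ecalage (see Section 4 of \cite{CG2}). They are moreover non-negatively graded and $0$-connected, with cohomology of finite type, $W$ regular and $F$ biregular. We impose none of these conditions. The last one has to be relaxed in any case, since it fails for the minimal model of $\PP^1\setminus\{0,1,\infty\}$. We shall see in Remark \ref{compare} that the sets of morphisms computed in \cite{Ci} are unchanged.
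\end{rmk}

\begin{defi}[\cite{Ci}, Def. 4.8]
A \textit{ho-morphism} $B\hto A$ is a family of (bi)filtered morphisms of dga's $f_i:B_i\to A_i$, together with $W$-filtered homotopies $h_u:B_i\to A_j[t,dt]$ from $f_j\varphi_u$ to $\varphi_uf_i$. Here $\Lambda(t,dt)$ has the trivial filtration.
\end{defi}

\subsection{Representability of ho-morphisms}

We call a mixed Hodge dga \textit{injective} if each of its graded components is an injective representation.

\begin{prop}\label{repr}
For every mixed Hodge diagram $A$ there are an injective mixed Hodge dga $\St(A)$ and a ho-morphism $\varepsilon:\St(A)\hto A$, natural in $A$, such that:
\begin{enumerate}[(1)]
\item For every mixed Hodge dga $B$, composition with $\varepsilon$ is a bijection from morphisms $B\to\St(A)$ to ho-morphisms $B\hto A$.
\item The map $\varepsilon_0:\St(A)\to A_0$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
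Let $V$ be a finite dimensional mixed Hodge structure. Denote by $\Hom_i(V,A)$ the complex of $\QQ$-linear maps $V\to A_i$ which preserve $W$ and, if $i=\ell$, whose $\CC$-linear extension preserves $F$. Let $T(V)$ be the complex of families $(f_i,h_u)$ with
$$f_i\in\Hom_i(V,A),\quad h_u\in\Hom_j(V,A)[t,dt],\quad h_u(0)=f_j,\quad h_u(1)=\varphi_uf_i.$$
There is a natural exact sequence
\begin{equation}\label{ses}
0\lra\bigoplus_{u:i\to j}\Hom_j(V,A)\otimes\Lambda_\circ\lra T(V)\lra\bigoplus_i\Hom_i(V,A)\lra0.
\end{equation}
By \ref{facts} the outer terms are exact functors of $V$, so $T$ is exact. A left exact contravariant functor on a small abelian category is represented by an ind-object (\cite{KS}, Section 8.6). Hence $T(V)=\Hom(V,\St(A))$ for a complex $\St(A)$ of injective representations.

Passing to the limit, equivariant maps from any representation to $\St(A)^n$ correspond to families $(f_i,h_u)$ of filtered maps to $A_i^n$ and $(A_j[t,dt])^n$ satisfying the above equations. Let $\varepsilon$ be the family corresponding to the identity. The component-wise product of $\varepsilon$ with itself is such a family on $\St(A)\otimes\St(A)$, and so defines a product on $\St(A)$. The unit is defined likewise. An equivariant map to $\St(A)$ is determined by its composite with $\varepsilon$. Therefore $\St(A)$ is a dga and (1) holds.

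We prove (2). Let $H=H(A)$. Splitting the filtrations of $V$ writes $\Hom_i(V,A)$ as a finite sum of complexes $W_pA_i$ or $W_pA_\ell\cap F^qA_\ell$. By (MH$_0$) and (MH$_1$), its cohomology is $\Hom_i(V,H)$. The connecting map of (\ref{ses}) is $(f_i)\mapsto(f_i-f_j)_{u}$ up to sign, so we obtain natural exact sequences
\begin{equation}\label{abs}
0\lra\Ee(V,H^{n-1})\lra H^nT(V)\lra\Hom(V,H^n)\lra0,
\end{equation}
where
$$\Ee(V,H')=\Hom_W(V_\CC,H'_\CC)\big/\big(\Hom_W(V,H')+\Hom_{W,F}(V_\CC,H'_\CC)\big).$$
In particular $\varepsilon_0$ induces an equivariant map $Z^n\St(A)\to H^n$. Taking $V\subset H^n$ shows that it is onto.

Let $V$ be a finite dimensional subrepresentation of its kernel. The inclusion of $V$ is a cocycle of $T(V)$, whose class comes from a $W$-filtered map $e:V_\CC\to H'_\CC$ with $H'\subset H^{n-1}$ finite dimensional. Following Carlson \cite{Ca}, give $V'=H'\oplus V$ the direct sum weight filtration and the filtration
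$$F^qV'_\CC=\{(x+e(v),v)\,;\ x\in F^q,\ v\in F^q\}.$$
This is a mixed Hodge structure, and $pr_2:V'\to V$ is a surjective morphism. We have $e\,pr_2=pr_1-(pr_1-e\,pr_2)$, where the first term is rational and $W$-filtered, and the second is bifiltered. So $e$ vanishes in $\Ee(V',H^{n-1})$. Thus $V'\to Z^n\St(A)$ is a coboundary of $T(V')$, and $V$ consists of coboundaries.
\end{proof}

For a mixed Hodge dga $B$, let $\eta:B\to\St(B)$ correspond to the identity of $B$. It is a natural quasi-isomorphism, since $\varepsilon_0\eta=1$.

\begin{cor}\label{hered}
Every representation of $G$ has an injective resolution of length one. Hence $\Ext^2=0$, and quotients of injective representations are injective.
\end{cor}

\begin{proof}
The complex $\St(\QQ)$ lies in degrees $0$ and $1$, and $V\otimes\St(\QQ)$ resolves $V$.
\end{proof}

\begin{teo}\label{rect}
The inclusion $\MHA\subset\MHD$ and the functor $\St$ are mutually inverse up to natural zig-zags of quasi-isomorphisms. They induce an equivalence of simplicial localizations, and in particular an equivalence
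$$\Ho(\MHA)\eqv\Ho(\MHD).$$
\end{teo}

\begin{proof}
Both functors preserve quasi-isomorphisms, and one of the zig-zags is $\eta$. For the other we use a mapping path, as in Section 4.3 of \cite{Ci}. Let $B=\St(A)$ and $\varepsilon=(\varepsilon_i,h_u)$. Put $A'_i=B_i$ for $i$ even, and
$$A'_j=\{(b,a)\in B_j\times A_j[t,dt]\,;\ \varepsilon_j(b)=a(0)\}$$
for $j$ odd, with comparison morphisms $(\varphi_u,h_u)$. The projection $A'\to B$ is a quasi-isomorphism on each $W_p$ and is the identity at the vertices $0$ and $\ell$. So $A'$ is a mixed Hodge diagram. The maps $\varepsilon_i$ for $i$ even and $(b,a)\mapsto a(1)$ for $j$ odd define a natural quasi-isomorphism $A'\to A$.
\end{proof}

\begin{rmk}\label{variants}
Drew constructed a Quillen model structure on $\MHA$ (Section 1 of \cite{Dr}). By Theorem \ref{rect} it is a model for mixed Hodge diagrams of any length $\ell$.

The above constructions preserve non-negative gradings. They also apply without change to non-unital algebras. Hence Theorem \ref{rect} holds for augmented diagrams $A=\QQ\oplus A^+$, with the functor $\St_*(A)=\QQ\oplus\St(A^+)$.
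\end{rmk}

\section{Strict Minimal Models}

We first compute morphisms in $\Ho(\MHA)$ as homotopy classes of maps from cell algebras to injective algebras. We then find minimal models which can be used as both source and target. Throughout this section, morphisms and homotopies are equivariant. We denote by $[B,J]$ the set of morphisms modulo the equivalence relation generated by homotopy.

\subsection{Cell algebras}

\begin{defi}
Let $B$ be a mixed Hodge dga and $B\subset L$ an inclusion of complexes of representations with $dL\subset B$. The associated \textit{elementary extension} is $B\langle L\rangle=B\otimes_{\Lambda B}\Lambda L$. A \textit{cell algebra} is a transfinite composition of elementary extensions starting from $\QQ$.
\end{defi}

The dga underlying $B\langle L\rangle$ is a Hirsch extension $B\otimes\Lambda(L/B)$. To extend a morphism from $B$ to $B\langle L\rangle$ is to extend it to a chain map on $L$.

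\begin{lem}\label{lift}
Let $M$ be a cell algebra. A quasi-isomorphism $w:J\to J'$ of injective mixed Hodge dga's induces a bijection $[M,J]\to[M,J']$.
\end{lem}

\begin{proof}
Assume first that $w$ is split surjective in each degree. Its kernel $K$ is an acyclic complex of injectives. By Corollary \ref{hered} its cocycles are injective, so $K$ has an equivariant contraction $\kappa$. Any chain map $\beta$ to $K$ then extends along any inclusion of complexes: extend $\kappa\beta$ degree-wise to a map $\gamma$ and take $d\gamma+\gamma d$. It follows that $J\cong J'\oplus K$ as complexes and, by induction on the cells, that every morphism $M\to J'$ lifts to $J$. The same argument applies to the surjection
$$J[t,dt]\lra J'[t,dt]\times_{J'\times J'}(J\times J),$$
whose kernel is $K\otimes\Lambda_\circ$. So homotopies lift with prescribed ends, and $w_*$ is bijective.

In general let $J''=\{(a,b)\in J\times J'[t,dt]\,;\ w(a)=b(0)\}$. This algebra is injective, and the maps $(a,b)\mapsto a$ and $(a,b)\mapsto b(1)$ are quasi-isomorphisms, split surjective in each degree. The first has a section whose composite with the second is $w$.
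\end{proof}

\begin{prop}\label{homs}
If $M$ is a cell algebra and $J$ is injective, then $[M,J]\to\Ho(\MHA)(M,J)$ is bijective. The same holds with $\MHA$ replaced by any full subcategory which contains $M$ and $J$ and is stable under $\St$ and $B\mapsto B[t,dt]$.
\end{prop}

\begin{proof}
By Lemma \ref{lift}, the functor $h(B)=[M,\St(B)]$ descends to the homotopy category. The element $\eta_M\in h(M)$ defines a natural map $\alpha:\Ho(M,B)\to h(B)$, and $f\mapsto\eta_B^{-1}f$ defines a natural map $\beta$ in the other direction. As $\beta(\eta_M)=1_M$, we have $\beta\alpha=1$, so $\alpha$ is injective. The composite of $[M,J]\to\Ho(M,J)$ with $\alpha$ is $(\eta_J)_*$, which is bijective by Lemma \ref{lift}.
\end{proof}

\begin{rmk}\label{pointed}
Both proofs apply to augmented algebras. One uses $\St_*$ and the path $\QQ\oplus B^+[t,dt]$, and asks that $J^+$ be injective.
\end{rmk}

A \textit{Morgan model} is a mixed Hodge dga $M$ whose underlying dga is Sullivan minimal. It is a cell algebra. Indeed, let $M(1,0)=\QQ$, let $M(n,m+1)$ be generated by $M(n,m)$ and $\{x\in M^n;\,dx\in M(n,m)\}$, and let $M(n+1,0)=\bigcup_mM(n,m)$. This canonical sequence of Hirsch extensions exhausts $M$ (see Section 7 of \cite{BG}) and is stable under $G$.

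The next lemma makes each step of Sullivan's construction equivariant. The cone of $f:B\to J$ is the complex $C^n=B^{n+1}\oplus J^n$ with $d(b,a)=(db,f(b)-da)$.

\begin{lem}\label{hirsch}
Let $f:B\to J$ be a morphism with cone $C$, and assume that $J^{n-1}$ is injective. Then $f$ extends to an elementary extension $B\langle L\rangle$ such that $L/B$ lies in degree $n$ and $(d,f):L^n\to Z^nC$ induces an isomorphism $L^n/B^n\cong H^n(C)$.
\end{lem}

\begin{proof}
Let $V=H^n(C)$. By Corollary \ref{hered}, the map
$$\Ext^1(V,B^n)=\Ext^1(V,C^{n-1})\lra\Ext^1(V,dC^{n-1})$$
is onto. Lift the class of $Z^nC$. This gives an extension $0\to B^n\to L^n\to V\to0$ and a map $L^n\to Z^nC$ over $V$ which extends $(d,f)$. Its two components define $d$ and $f$ on $L^n$.
\end{proof}

\begin{cor}[cf. \cite{CG1}, Theorem 3.17]\label{morgan}
Every $0$-connected injective mixed Hodge dga $J$ receives a quasi-isomorphism from a Morgan model.
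\end{cor}

\begin{proof}
Starting from $\QQ\to J$, apply Lemma \ref{hirsch} countably many times for each $n=1,2,\dots$ in turn. On underlying dga's this is the usual construction of the minimal model (Proposition 7.7 of \cite{BG}).
\end{proof}

\begin{rmk}\label{compare}
A homotopy of ho-morphisms is a ho-morphism to $A[t,dt]$, and $\St(A[t,dt])=\St(A)[t,dt]$. So for a Morgan model $M$, the set of homotopy classes of ho-morphisms $M\hto A$ is $[M,\St(A)]=\Ho(\MHD)(M,A)$. This recovers the description of morphisms in Theorem 5.6 of \cite{Ci}.
\end{rmk}

\subsection{Uniqueness of models}

\begin{nada}\label{omega}
In characteristic zero, an affine group scheme is the semi-direct product of its pro-unipotent radical and a pro-reductive subgroup \cite{Ta}. Fix such a decomposition $G=U\rtimes S$. Let $Y=G/S$. This is the scheme $U$, on which $U$ acts by left translation and $S$ by conjugation. The algebraic de Rham algebra
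$$\Omega=\Omega^*_{Y/\QQ}$$
is a mixed Hodge dga. Since $\Oo(Y)$ is a filtered union of polynomial rings, $H(\Omega)=\QQ$. Since $S$ is pro-reductive, $\Oo(Y)$ is a direct summand of $\Oo(G)$, hence injective. Every equivariant $\Oo(Y)$-module $E$ is a retract of $\Oo(Y)\otimes E$, so it is injective too. Thus for every mixed Hodge dga $B$, the map $B\to\Omega\otimes B$ is a quasi-isomorphism with injective target.
\end{nada}

\begin{defi}
A \textit{strict minimal model} is a mixed Hodge dga $\Omega\otimes M$, with $M$ a Morgan model. Denote by $\Min$ the full subcategory of $\MHA$ that they form, and by $\pi\Min$ its quotient by homotopy.
\end{defi}

\begin{lem}\label{rigid}
Let $N$ be a Morgan model. Every morphism $\Omega\to\Omega\otimes N$ is given by an automorphism of $\Omega$ which is homotopic to the identity.
\end{lem}

\begin{proof}
The dga $\Omega$ is generated by $\Oo(Y)$, and $(\Omega\otimes N)^0=\Oo(Y)$. So the morphism is induced by an equivariant map $\psi:Y\to Y$. Let $u=\psi(1)\in U(\QQ)$. By equivariance, $\psi(y)=yu$ and $u$ centralizes $S$. Hence $\psi$ is invertible, and $(y,t)\mapsto y\exp(t\log u)$ is an equivariant map $Y\times\mathbb{A}^1\to Y$. It induces the required homotopy.
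\end{proof}

Let $\MHD^0$ be the category of $0$-connected mixed Hodge diagrams.

\begin{teo}\label{minimal}
Every quasi-isomorphism of strict minimal models is an isomorphism, and the inclusion induces an equivalence
$$\pi\Min\eqv\Ho(\MHD^0).$$
In particular, every $0$-connected mixed Hodge diagram has a strict minimal model, unique up to isomorphism of mixed Hodge dga's.
\end{teo}

\begin{proof}
By Theorem \ref{rect} we may replace $\MHD^0$ by the category of $0$-connected mixed Hodge dga's. The functor is essentially surjective by Corollary \ref{morgan}. Let $M$ and $N$ be Morgan models and $J=\Omega\otimes N$. The tensor product is the coproduct, so Lemma \ref{rigid} and Proposition \ref{homs} give
$$[\Omega\otimes M,J]=[\Omega,J]\times[M,J]=[M,J]=\Ho(M,J)=\Ho(\Omega\otimes M,J).$$
Hence the functor is fully faithful.

Let $w:\Omega\otimes M\to\Omega\otimes N$ be a quasi-isomorphism. By Lemma \ref{rigid} we may assume that it is $\Omega$-linear. Let $\overline w:\Oo(Y)\otimes M\to\Oo(Y)\otimes N$ be its reduction modulo $\Omega^{>0}$. The fibre $\overline w_1:M\to N$ at $1\in Y$ is a quasi-isomorphism of Sullivan minimal dga's, hence an isomorphism (Proposition 7.6 of \cite{BG}). By equivariance, $\overline w_y=y\overline w_1y^{-1}$ for every ring $R$ and every $y\in U(R)$. Taking the universal point, we see that $\overline w$ is bijective. The filtration by the ideals $\Omega^{\geq p}$ is finite in each degree, and $w$ induces $\Omega^p\otimes_{\Oo(Y)}\overline w$ on its graded pieces. So $w$ is bijective.
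\end{proof}

The proof is equally valid for non-negatively graded diagrams. So $\Ho(\MHD^0)$ is the same whether or not negative degrees are allowed, and it is a full subcategory of $\Ho(\MHD)$.

\section{Hodge Structures up to Homotopy}

We next compare mixed Hodge diagrams with actions of $G$ in the rational homotopy category. For both objects and morphisms, the problem reduces to splitting an extension of $G$ by a group of unipotent automorphisms. From now on, morphisms are equivariant only when this is stated.

We use the model structure on the category $\DGA$ of dga's \cite{Hi}. If $P$ is built by successive Hirsch extensions, morphisms from $P$ to $B$ in $\Ho(\DGA)$ are homotopy classes, and homotopy is transitive. The mapping space is $\Map(P,B)=\DGA(P,B\otimes\nabla_\bullet)$, where $\nabla_n$ is the dga of polynomial forms on the $n$-simplex.

\begin{defi}
For a ring $R$, the morphisms $A\to A\otimes R$ of $\Ho(\DGA)$ form a monoid under $R$-linear composition. Let $\hAut(A)(R)$ be its group of invertible elements. A \textit{Hodge structure up to homotopy} on the dga $A$ is a homomorphism of group functors $\rho_A:G\to\hAut(A)$. A morphism of such structures is a morphism $f:A\to B$ of $\Ho(\DGA)$ with $f\rho_A(g)=\rho_B(g)f$ for all $R$ and all $g\in G(R)$. We denote this category by $\Ho(\DGA)^G$.
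\end{defi}

An action of $G$ is in particular a Hodge structure up to homotopy. By Theorem \ref{rect}, we obtain a functor
$$\Uu:\Ho(\MHD)\lra\Ho(\DGA)^G$$
which lifts $A\mapsto A_\QQ$.

\subsection{A splitting lemma}

The groups that we shall meet need not be representable. The following notion takes the place of pro-unipotent group schemes.

\begin{defi}
Let $X$ be a vector space with an increasing filtration, exhaustive and bounded below. A \textit{unipotent system} on $X$ is a sequence $\fk_1\supset\fk_2\supset\cdots$ of linear subfunctors of the functor $E\mapsto\Hom(X,X\otimes E)$ on vector spaces, such that:
\begin{enumerate}
\item[(U$_1$)] Elements of $\fk_p(E)$ lower the filtration by $p$. If $\xi_q\in\fk_q(E)$ for $q\geq p$, then the locally finite sum $\sum\xi_q$ lies in $\fk_p(E)$.
\item[(U$_2$)] For every ring $R$, we have $[\fk_p(R),\fk_q(R)]\subset\fk_{p+q}(R)$ in $\mathrm{End}_R(X\otimes R)$.
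\end{enumerate}
\end{defi}

By the Campbell--Hausdorff formula, $K_p=\exp\fk_p$ is a group functor on rings, and
$$K_p/K_{p+1}\cong\fk_p/\fk_{p+1},\qquad K_1=\varprojlim K_1/K_p.$$

\begin{example}\label{systems}
Let $X$ be a dga with such a filtration, compatible with the product and the differential, and let $B\subset X$ be a sub-dga. For a dga $R$, let $K(R)$ be the group of $R$-linear automorphisms $\sigma$ of $X\otimes R$ which fix $B$ and for which $\sigma-1$ lowers the filtration. Each of the following functors on rings is the group $K_1$ of a unipotent system:
\begin{enumerate}[(a)]
\item The group $K(R)$.
\item The \textit{loops}: elements $\Sigma\in K(R[t,dt])$ with $\Sigma(0)=\Sigma(1)=1$, acting on $X[t,dt]$.
\item The group $K^0(R)$ of ends $\Sigma(1)$ of elements $\Sigma\in K(R[t,dt])$ with $\Sigma(0)=1$.
\end{enumerate}
For (a), let $\fk_p(E)$ consist of the derivations $X\to X\otimes E$ of degree $0$ which commute with $d$, kill $B$ and lower the filtration by $p$. For (b), take such derivations $X\to X\otimes E[t,dt]$ vanishing at $t=0,1$, extended $\Lambda(t,dt)$-linearly. For (c), take the values at $t=1$ of those vanishing at $t=0$. All this remains true if $dt$ is given filtration degree $-1$ in place of $0$. These systems are normalized by every filtered $R$-linear automorphism of $X\otimes R$ preserving $B\otimes R$. In case (b) one may also allow coefficients in $R[t,dt]$.
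\end{example}

\begin{lem}\label{split}
Let $(\fk_p)$ be a unipotent system on $X$, and let $1\to K_1\to\bA\to G\to1$ be a sequence of group functors, exact on every ring. Assume that the action of $K_1(R)$ on $X\otimes R$ extends to a natural $R$-linear action of $\bA(R)$ which normalizes each $\fk_p(R)$. Then $\bA\to G$ has a homomorphic section.
\end{lem}

\begin{proof}
Since $\bA=\varprojlim\bA/K_p$, it suffices to lift a section $G\to\bA/K_p$ to $\bA/K_{p+1}$. Let $\fq=\fk_p/\fk_{p+1}$. As $G$ is representable, a natural lift of sets exists. The obstruction to a homomorphic lift lies in $H^2$ of the Hochschild complex of natural cochains on $G$ with values in $\fq$ (\cite{DG}, II.3). We show that this group vanishes.

For an $R$-module $E$, the group $\bA(R)$ acts by conjugation on $\Hom_R(X\otimes R,X\otimes E)$, naturally in the pair $(R,E)$. Apply the hypotheses to the square-zero extension $R\oplus E$. We find that $\fk_p(E)$ is preserved, and that $K_1(R)$ acts trivially on $\fq(E)$. So $G(R)$ acts on $\fq(E)$.

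If $V$ is a representation of $G$, this action on $\fq(V\otimes R)$ commutes with the action induced from $V$. Let $\fq^G(V)$ be the set of elements of $\fq(V)$ whose image in $\fq(V\otimes R)$ is fixed by the diagonal action, for every $R$. Then $\fq^G$ is an additive functor on representations.

By Yoneda's lemma, $\fq(\Oo(G^{n+1}))$ is the group of natural maps $G^{n+1}\to\fq$, and $\fq^G(\Oo(G^{n+1}))$ is the subgroup of homogeneous cochains. So the Hochschild complex is obtained by applying $\fq^G$ to the standard injective resolution $\Oo(G^{\bullet+1})$ of $\QQ$. By Corollary \ref{hered}, this resolution is homotopy equivalent to a complex in degrees $0$ and $1$. Additive functors preserve homotopy equivalences, so $H^2=0$.
\end{proof}

\subsection{Realization of objects}

\begin{nada}
Let $\rho$ be a Hodge structure up to homotopy on a dga $A$. Then $G$ acts on the graded algebra $H=H(A)$. Choose an equivariant free resolution
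$$\epsilon:(P,\partial)=\big(\Lambda(V_0\oplus V_1\oplus\cdots),\partial\big)\lra H.$$
Here the lower grading is extended multiplicatively, $\partial P_k\subset P_{k-1}$, and $\cdots\to P_1\to P_0\to H\to0$ is exact. For instance take $V_0=H$, let $V_1$ be $\Ker\epsilon$, and let $V_{k+1}$ be the space of cycles of $P_k$, with degrees shifted so that $\partial$ has degree $1$. Filter $P$ by $X_k=P_0\oplus\cdots\oplus P_k$.
\end{nada}

\begin{lem}[cf. \cite{HS}, Section 4]\label{hs}
There are a differential $D$ on the algebra $P$ with $(D-\partial)X_k\subset X_{k-2}$, and a quasi-isomorphism $\lambda:(P,D)\to A$ with $[\lambda x]=\epsilon(x)$ for $x\in P_0$. Moreover, for $k\geq0$,
\begin{equation}\label{strict}
Dx\in X_{k-1}\quad\Longrightarrow\quad x\in X_k+DP.
\end{equation}
\end{lem}

\begin{proof}
Set $D=\partial$ on $V_0$ and $V_1$, and define $\lambda$ there by choosing cocycles and primitives. Suppose that $D$ and $\lambda$ are defined on $V_0,\dots,V_{j+1}$, and let $x\in X_j$ be a $D$-cocycle. If $j>0$, its leading term is a $\partial$-cycle, hence a boundary. By descending induction, $x\in P_0+DX_{j+1}$. If in addition $\lambda x$ is exact, then $x\in DX_{j+1}$, because $\Ker\epsilon=DP_1$.

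Now let $k\geq1$, assume $D$ and $\lambda$ defined up to $V_k$, and let $v$ run through a basis of $V_{k+1}$. The cocycle $D\partial v$ lies in $X_{k-2}$ and has exact image in $A$. So it equals $Dy$ with $y\in X_{k-1}$. Adding an element of $P_0$ to $y$, we can make $\lambda(\partial v-y)$ exact. Let $Dv=\partial v-y$, and let $\lambda v$ be a primitive of $\lambda Dv$.

By the first paragraph, $\lambda$ is a quasi-isomorphism. If $Dx\in X_{k-1}$, it also gives $y\in X_k$ with $Dy=Dx$, and then $x-y\in P_0+DP$.
\end{proof}

From now on $P$ has the differential $D$, which need not be equivariant. Given $g\in G(R)$, we say that an $R$-linear endomorphism $\sigma$ of $P\otimes R$ \textit{lies over} $g$ if $\sigma-g$ lowers the filtration. Such a $\sigma$ is an automorphism.

\begin{lem}\label{tame}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item A morphism $f:P\to P\otimes R$ which acts as $g\in G(R)$ on cohomology is homotopic to one lying over $g$.
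\item If $\sigma$ lies over $1$ and is homotopic to the identity, then it belongs to the group $K^0(R)$ of Example \ref{systems}, for $X=P$, $B=\QQ$ and $dt$ of filtration degree $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements by one induction. In case (1), let $Q=Q_\circ=P\otimes R$ and $v^*=gv$. In case (2), let
$$Q=P\otimes R[t,dt],\qquad Q_\circ=P\otimes R\otimes\Lambda_\circ,\qquad v^*=v+t(\sigma v-v),$$
and let $f:P\to Q$ be a homotopy from $1$ to $\sigma$. In both cases the differential of $Q$ lowers the filtration, and $f(v)-v^*\in Q_\circ$. It suffices to construct a morphism $f':P\to Q$ with
$$f'(v)-v^*\in X_{k-1}Q_\circ\quad\text{ for }v\in V_k,$$
together with a homotopy $h:P\to Q+Q_\circ[s,ds]$ from $f'$ to $f$.

Assume that both are defined on $V_{<k}$, and let $v$ be a basis element of $V_k$. Evaluation at $s=1$ is a surjective quasi-isomorphism $Q+Q_\circ[s,ds]\to Q$. So there is $u$ with $du=h(Dv)$ and $u(1)=f(v)$. Let $w=u(0)-v^*\in Q_\circ$. Then
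$$dw=f'(Dv)-dv^*\in X_{k-2}Q.$$
Indeed, modulo $X_{k-2}Q$, both terms equal $g\partial v$ in case (1) and $Dv$ in case (2). We claim that $w=y+db$ with $y\in X_{k-1}Q_\circ$ and $b\in Q_\circ$. Given this, we put $f'(v)=v^*+y$ and $h(v)=u-d((1-s)b)$.

In case (1) the claim follows from (\ref{strict}) if $k\geq1$. If $k=0$, then $u$ is a cocycle. So $u(0)$ is cohomologous to $f(v)$, hence to $gv$, and $w$ is exact.

In case (2), write $\Lambda_\circ=\QQ\,dt\oplus(Z\oplus dZ)$ with $Z=t(1-t)\QQ[t]$. This splits the filtered complex $Q_\circ$ into two summands, which we treat separately. If $w=x\,dt$, then $Dx\in X_{k-1}\otimes R$. By (\ref{strict}), modulo coboundaries, $w$ lies in $(X_k\otimes R)dt\subset X_{k-1}Q_\circ$. On the second summand we may assume, modulo coboundaries, that $w\in P\otimes R\otimes Z$. The component of $dw$ along $dZ$ lies in $X_{k-1}\otimes R\otimes dZ$, so $w\in X_{k-1}Q_\circ$.
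\end{proof}

\begin{prop}\label{objects}
The functor $\Uu$ is essentially surjective.
\end{prop}

\begin{proof}
Transport $\rho$ to $P$ by means of $\lambda$. Let $\bA(R)$ be the group of pairs $(g,\sigma)$ such that $\sigma$ lies over $g\in G(R)$ and represents $\rho(g)$. By Lemma \ref{tame}, the map $\bA(R)\to G(R)$ is onto, with kernel $K^0(R)$. By Lemma \ref{split} it has a section. This is an action of $G$ on $(P,D)$ which induces $\rho$.
\end{proof}

\subsection{Realization of morphisms}

\begin{nada}\label{setup}
Every mixed Hodge dga $A$ admits an equivariant quasi-isomorphism
$$\lambda:P=\Lambda(V_1\oplus V_2\oplus\cdots)\lra A\quad\text{ with }\quad dV_k\subset X_{k-1}P,$$
where the $V_k$ are graded representations and $X$ is the filtration by lower degree. Indeed, let $V_k$ be the space of pairs $(x,a)\in X_{k-1}P\times A$ with $dx=0$ and $\lambda x=da$, graded by the degree of $a$. Put $d(x,a)=x$ and $\lambda(x,a)=a$. Note that $P$ is a cell algebra.

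Fix such a $P$ and an injective mixed Hodge dga $N$. Let $\overline V_k$ be a copy of $V_k$ with degrees lowered by one. Consider the mixed Hodge dga
$$C=N\otimes\Lambda(\overline V\oplus d\overline V),$$
filtered by giving lower degree $0$ to $N$ and $k$ to $\overline V_k$ and $d\overline V_k$. Let $\iota:N\to C$ be the inclusion and $r:C\to N$ the projection. The standard contraction $\kappa$ is equivariant and filtered, and satisfies $d\kappa+\kappa d=1-\iota r$ and $r\kappa=0$.
\end{nada}

\begin{defi}
Let $R$ be a dga. A \textit{frame} over $R$ is a morphism $\phi:P\to C\otimes R$ such that $\phi(v)-d\overline v\in X_{k-1}C\otimes R$ for $v\in V_k$. Denote the set of frames by $\Ff(R)$.
\end{defi}

Let $K$ be the group of Example \ref{systems} for $X=C$ and $B=N$. An element $\sigma\in K(R)$ amounts to an arbitrary family of degree $0$ linear maps $\sigma-1:\overline V_k\to X_{k-1}C\otimes R$. The group $K(R)$ acts on $\Ff(R)$ by composition. The stabilizer $K_\phi$ of $\phi\in\Ff(\QQ)$ is the group of Example \ref{systems} for the subalgebra $B$ generated by $N$ and $\phi(P)$. In this subsection $dt$ has filtration degree $0$.

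\begin{lem}\label{frames}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item Every morphism $P\to N\otimes R$ is of the form $r\phi$ for a frame $\phi$.
\item If $\phi,\phi'\in\Ff(R)$ and $r\phi\simeq r\phi'$, then $\phi'=\sigma\phi$ for some $\sigma\in K(R)$.
\item For $R=\QQ$, both statements hold with all morphisms and homotopies equivariant.
\item For $\phi\in\Ff(\QQ)$ there is a natural isomorphism $\pi_1(\Map(P,N\otimes R),r\phi)\cong K_\phi(R)/K_\phi^0(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a frame $\phi$ over any dga $R$, define $e$ by
$$\phi(v)=d\overline v+r\phi(v)+\kappa\phi(dv)+e(v).$$
Then $e$ sends $V_k$ to the cocycles of $(X_{k-1}C\cap\Ker r)\otimes R$, so that $e=d\kappa e$. Conversely, given a morphism $P\to N\otimes R$ and such a linear map $e$, the formula defines a frame by induction on $k$. Thus frames correspond to pairs $(r\phi,e)$, naturally in $R$. Taking $e=0$ gives (1).

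Next, let $\Phi\in\Ff(R\otimes\nabla_n)$ have value $\phi$ at the vertex $0$. We construct $\Sigma\in K(R\otimes\nabla_n)$, equal to $1$ at that vertex, with $\Sigma\phi=\Phi$. Assume that $\Sigma$ is defined on $\overline V_{<k}$ and that $\Sigma\phi=\Phi$ on $V_{<k}$. For $v\in V_k$, the element
$$(\Phi(v)-d\overline v)-\Sigma(\phi(v)-d\overline v)\in X_{k-1}C\otimes R\otimes\nabla_n$$
is a cocycle which vanishes at the vertex. A fixed contraction of $\Ker(\nabla_n\to\QQ)$ provides a primitive $b(v)$, and we put $\Sigma(\overline v)=\overline v+b(v)$.

If $h$ is a homotopy from $r\phi$ to $r\phi'$, then the pair $\big(h,d((1-t)\kappa e+t\kappa e')\big)$ is a frame over $R[t,dt]$ with ends $\phi$ and $\phi'$. The previous paragraph gives (2). These constructions preserve equivariance, which gives (3).

Each simplicial vector space $\nabla^p_\bullet$ is contractible (Section 1 of \cite{BG}). So the simplicial group $K(R\otimes\nabla_\bullet)$ is contractible. So is the space of all $e$, which is a retract, through $d\kappa$, of a space of arbitrary linear maps. Hence $r:\Ff(R\otimes\nabla_\bullet)\to\Map(P,N\otimes R)$ is a homotopy equivalence. By the second paragraph, the component of $\phi$ is $K(R\otimes\nabla_\bullet)/K_\phi(R\otimes\nabla_\bullet)$. Its fundamental group is therefore $\pi_0K_\phi(R\otimes\nabla_\bullet)=K_\phi(R)/K_\phi^0(R)$.
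\end{proof}

\begin{prop}\label{full}
The functor $\Uu$ is full.
\end{prop}

\begin{proof}
We may take the source and target to be $P$ and $N$. Let $f:P\to N$ be a morphism of dga's with $gfg^{-1}\simeq f$ for all $R$ and all $g\in G(R)$. Choose a frame $\phi$ with $r\phi=f$, and consider the group
$$\bA_\phi(R)=\{(g,a)\,;\ g\in G(R),\ a\in K(R)g,\ a\phi=\phi g\}.$$
The morphism $g\phi g^{-1}$ is a frame with projection $gfg^{-1}$. So $\bA_\phi(R)\to G(R)$ is onto, by Lemma \ref{frames}(2). Its kernel is $K_\phi(R)$, and Lemma \ref{split} gives a section $g\mapsto(g,a_g)$.

Any such section $a$ defines a new action of $G$ on $C$, that is, a mixed Hodge dga $C_a$. Both maps in
$$P\stackrel{\phi}{\lra}C_a\stackrel{\iota}{\longleftarrow}N$$
are equivariant, and $\iota$ is a quasi-isomorphism. The morphism $m(a)=\iota^{-1}\phi$ of $\Ho(\MHA)$ lifts the class of $f$.
\end{proof}

Let $f:P\to N$ be equivariant. Then $G(R)$ acts by conjugation on
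$$\pi_f(R):=\pi_1(\Map(P,N\otimes R),f).$$
For a group functor $\Pi$ with an action of $G$, let $H^1(G,\Pi)$ be the set of homomorphic sections of $\Pi\rtimes G\to G$ modulo conjugation by $\Pi(\QQ)$. When $\Pi$ is the additive group of a representation, this is $\Ext^1(\QQ,\Pi)$.

\begin{prop}\label{fibres}
The morphisms $P\to N$ of $\Ho(\MHA)$ with the same image as $f$ under $\Uu$ are in bijection with $H^1(G,\pi_f)$.
\end{prop}

\begin{proof}
Choose an equivariant frame $\phi$ with $r\phi=f$, so that $\bA_\phi=K_\phi\rtimes G$. Conjugate sections give isomorphic diagrams $P\to C_a\leftarrow N$. Hence $m$ maps $H^1(G,K_\phi)$ to the set under consideration. We first show that this map is bijective.

By Proposition \ref{homs} and Lemma \ref{frames}(3), any element of the set is represented by $r\phi'$, with $\phi'$ an equivariant frame. By Lemma \ref{frames}(2), $\phi'=\sigma\phi$ with $\sigma\in K(\QQ)$. Then $a_g=\sigma^{-1}g\sigma$ is a section with $m(a)=r\phi'$. This proves surjectivity.

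For injectivity, let $a$ be any section. The graded pieces of the filtration of $C_a$ carry their original action. They are tensor products with $N$, hence injective. So $X_{k-1}C_a$ is injective, and the projection $X_{k-1}C_a+\overline V_k\to\overline V_k$ has an equivariant section. These sections define an element of $K(\QQ)$ which is an equivariant isomorphism $C\to C_a$. Let $\sigma_a$ be its inverse. Then $\sigma_a\phi$ is an equivariant frame, and $r\sigma_a\phi$ represents $m(a)$. If $m(a)=m(a')$, then Proposition \ref{homs} and Lemma \ref{frames}(3) give an equivariant $\tau\in K(\QQ)$ with $\sigma_{a'}\phi=\tau\sigma_a\phi$. The element $\sigma_{a'}^{-1}\tau\sigma_a\in K_\phi(\QQ)$ conjugates $a$ to $a'$.

By Lemma \ref{frames}(4) we have $\pi_f=K_\phi/K_\phi^0$, compatibly with the actions of $G$. It remains to show that $H^1(G,K_\phi)\to H^1(G,\pi_f)$ is bijective. The preimage in $\bA_\phi$ of a section of $\pi_f\rtimes G$ is an extension of $G$ by $K_\phi^0$. It splits by Lemma \ref{split}, so the map is onto.

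Let $a$ and $a'$ have the same class in $H^1(G,\pi_f)$. After a conjugation, we may assume that they agree modulo $K_\phi^0$. Then the pairs $(g,\Sigma)$ with
$$\Sigma\in K_\phi(R[t,dt])g,\qquad \Sigma(0)=a_g,\qquad\Sigma(1)=a'_g$$
form an extension of $G$ by the group of loops of $K_\phi$. By Lemma \ref{split} it splits. We obtain an action of $G$ on $C[t,dt]$ for which $\phi$, $\iota$ and the two evaluation maps to $C_a$ and $C_{a'}$ are equivariant. Hence $m(a)=m(a')$, and $a$ is conjugate to $a'$ by the first part of the proof.
\end{proof}

\subsection{The classification}

\begin{teo}\label{main}
The functor
$$\Uu:\Ho(\MHD)\lra\Ho(\DGA)^G$$
is essentially surjective, full and conservative. For every morphism $f:A\to B$ of $\Ho(\MHD)$ there is a bijection
$$\{f':A\to B\,;\ \Uu(f')=\Uu(f)\}\cong H^1(G,\pi_f),$$
where $\pi_f$ is computed from a representative $P\to N$ of $f$, with $P$ and $N$ as in \ref{setup}.
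\end{teo}

\begin{proof}
By Theorem \ref{rect} and Proposition \ref{homs}, every morphism is represented by an equivariant map $P\to N$. If its image under $\Uu$ is invertible, this map is a quasi-isomorphism. So $\Uu$ is conservative. The rest follows from Propositions \ref{objects}, \ref{full} and \ref{fibres}.
\end{proof}

\begin{cor}\label{classif}
Let $A$ be a dga. The quasi-isomorphism classes of mixed Hodge diagrams whose rational component is quasi-isomorphic to $A$ are in bijection with the homomorphisms $G\to\hAut(A)$, modulo conjugation by $\hAut(A)(\QQ)$.
\end{cor}

\begin{proof}
A functor which is essentially surjective, full and conservative is bijective on isomorphism classes.
\end{proof}

For instance, a diagram $A$ is mixed Hodge formal in the sense of \cite{Ma1} if and only if some isomorphism $A_\QQ\cong H(A)$ of $\Ho(\DGA)$ respects the Hodge structures up to homotopy.

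\section{Algebraic Varieties and Finiteness}

We apply the previous results to complex algebraic varieties, and show by examples that Morgan models satisfy neither part of Theorem \ref{minimal}. We then determine what finite dimensional mixed Hodge structures compute in the simply connected case.

\subsection{Models of varieties}

\begin{cor}
Every connected complex algebraic variety has a strict minimal model, unique up to isomorphism. These models define a contravariant functor with values in $\pi\Min$.
\end{cor}

\begin{proof}
Compose the functor from varieties to $\Ho(\MHD)$ of \cite{Na} (see Corollary 5.7 of \cite{Ci}) with the inverse of the equivalence of Theorem \ref{minimal}.
\end{proof}

\begin{example}\label{exmor}
The Morgan models of $\CC^*$ and of a point are $\Lambda(x)$ and $\QQ$, where $x$ spans $\QQ(-1)$ in degree $1$. There is a single morphism of dga's between them. On the other hand,
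$$\Ho(\MHD)(\Lambda(x),\QQ)=[\Lambda(x),\Omega]=\Ext^1(\QQ(-1),\QQ)\cong\CC/2\pi i\QQ.$$
So strict morphisms of Morgan models do not compute $\Ho(\MHD)$, and $\Uu$ is not faithful.

This also accounts for the size of $\Omega$. Let $B$ and $B'$ be any non-negatively graded mixed Hodge dga's modelling $\CC^*$ and the point. Choose a finite dimensional subrepresentation $L^1\subset Z^1B$ mapping onto $H^1(B)$, and let $L^0=d^{-1}L^1$. Then $L\to B$ is a quasi-isomorphism, so the extension class of a morphism $B\to B'$ depends only on its restriction to the finite dimensional complex $L$. If all classes occur, $B'$ must have uncountable dimension.
\end{example}

\begin{example}\label{exobj}
Let $E$ be an elliptic curve and $H=H^1(E)$. The variety $E\times\PP^1\times\PP^2$ has uncountably many non-isomorphic Morgan models.

Indeed, the mixed Hodge structure on the minimal model of each factor is forced by the one on cohomology. By Proposition \ref{homs} and the K\"unneth formula, a Morgan model of the product is
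$$M=\Lambda(H)\otimes\Lambda(x,y)\otimes\Lambda(u,z),\qquad dy=x^2,\quad dz=u^3,$$
where $x,y,u,z$ have degrees $2,3,2,5$ and weights $2,4,2,6$. For $e\in H_\CC\,x^2$, let $\sigma_e$ be the automorphism of $M_\CC$ which sends $z$ to $z+e$ and fixes the other generators. It induces the identity on $Gr^W$, so $M_e=(M,W,\sigma_eF)$ is a Morgan model. Write $e=db$ with $b\in H_\CC\,y$. Then $z\mapsto z+d(tb)$ is a $W$-filtered homotopy from $1$ to $\sigma_e$. It gives a ho-morphism $M\hto M_e$ whose rational component is the identity. So all the $M_e$ are models of our variety. The filtrations $\sigma_eF$ take uncountably many values on $M^5_\CC$, while the group $\mathrm{GL}(M^5)$ is countable.
\end{example}

\subsection{Algebras of finite type}

Let $\Cc_{ft}$ be the category of mixed Hodge dga's $B=\QQ\oplus B^{\geq2}$ which are finite dimensional in each degree. Let $\MHD^1_*$ be the category of augmented mixed Hodge diagrams whose cohomology is of this form.

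\begin{teo}\label{finite}
The inclusion induces an equivalence $\Ho(\Cc_{ft})\eqv\Ho(\MHD^1_*)$. The functor $\Ho(\Cc_{ft})\to\Ho(\MHD)$ is not faithful.
\end{teo}

\begin{proof}
By Remark \ref{variants} we may replace $\MHD^1_*$ by its subcategory of mixed Hodge dga's. This contains the category $\Cc$ of algebras $\QQ\oplus B^{\geq2}$ with cohomology of finite type. Both categories are stable under $\St_*$ and the augmented path. For any object $B$ of either, Lemma \ref{hirsch} gives a Morgan model $M\to\St_*(B)$ with $M\in\Cc_{ft}$. By Proposition \ref{homs} and Remark \ref{pointed}, we get $\Ho(\Cc)\eqv\Ho(\MHD^1_*)$.

Let $J=\St_*(A)$ with $A\in\Cc$. An \textit{approximation} of $J$ is an equivariant quasi-isomorphism $B\to J$ with $B\in\Cc_{ft}$. We claim that every finite diagram of objects of $\Cc_{ft}$ over $J$ has a cocone over $J$ whose vertex is an approximation. Let $B'\subset J$ be the subalgebra generated by the images. It lies in $\Cc_{ft}$, and the cone of $B'\to J$ has no cohomology below degree $2$. Apply Lemma \ref{hirsch} for $n=2,3,\dots$ in turn. One step in each degree suffices, as there are no elements of degree $1$, and each step adds finitely many generators. This proves the claim.

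Choose an approximation $\Theta(A)$ of $\St_*(A)$ for each $A\in\Cc$, taking $\eta:A\to\St_*(A)$ when $A\in\Cc_{ft}$. For a morphism $A\to A'$, the claim gives a diagram $\Theta(A)\to B\stackrel{\sim}{\leftarrow}\Theta(A')$ over $\St_*(A')$, hence a morphism of $\Ho(\Cc_{ft})$. By the claim again, this morphism is independent of choices and compatible with composition. The functor $\Theta:\Cc\to\Ho(\Cc_{ft})$ inverts quasi-isomorphisms and extends the localization functor of $\Cc_{ft}$. The maps $\Theta(A)\to\St_*(A)\leftarrow A$ give a natural isomorphism in $\Ho(\Cc)$. This proves the first assertion.

For the second, let $H=\QQ[x]/(x^2)$ be the cohomology of $\PP^1$, and let $M=\Lambda(x,y)$, with $dy=x^2$, be its Morgan model. Let $J=\QQ\oplus\Omega x\subset\Omega\otimes H$. Both algebras are quasi-isomorphic to $H$. Since $\Omega$ is an injective resolution of $\QQ$, there is a cocycle $\omega\in\Omega^1$ which spans a copy of $\QQ(-1)$ and represents a non-zero class of $\Ext^1(\QQ(-1),\QQ)$. Define equivariant morphisms $f_0,f_1:M\to J$ by $f_k(x)=x$ and $f_k(y)=k\,\omega x$. The formulas
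$$x\mapsto x+\tfrac12\,dt\,\omega,\qquad y\mapsto t\,\omega x$$
define an equivariant homotopy between them in $\Omega\otimes H$. So $f_0=f_1$ in $\Ho(\MHD)$.

However, $J^+$ has square zero, so an augmented homotopy sends $y$ to a cocycle of $(\Omega x)[t,dt]$. By integration, a chain of equivariant augmented homotopies from $f_0$ to $f_1$ would make $\omega$ a coboundary in $\Hom(\QQ(-1),\Omega)$. By Remark \ref{pointed}, we conclude that $f_0\neq f_1$ in $\Ho(\MHD^1_*)$.
\end{proof}

\begin{rmk}
In particular, forgetting the augmentation is not faithful on the homotopy category of simply connected diagrams, contrary to an assertion in Theorem 5.14 of \cite{Ci}. The two morphisms above have the same rational homotopy class, so this does not affect the mixed Hodge structures on homotopy groups considered there.
\end{rmk}

\end{document}
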